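# The cohomology of $BPU_n$ through degree 14, by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Zha, Zhang and Zhong determined the integral cohomology groups of $BPU_n$ through degree 14 and the ring through degree 13. We give a short proof of their results. The groups come from a dimension count in odd-degree mod $p$ cohomology. This count computes no higher differential and uses no earlier calculation for any $BPU_m$. The first relation among the Weyl invariants comes from squaring one binomial.

## 1. Introduction

Let $n\ge2$, $X=BPU_n$ and $H^k=H^k(X;\mathbb Z)$. Let $T^k\subset H^k$ be the torsion subgroup. Put $\epsilon_p=\gcd(p,n)$ and

$$
\delta=\begin{cases}2&n\equiv2\pmod4\\1&\text{otherwise,}\end{cases}\qquad
\lambda=\frac n\delta,\qquad
\mu=\begin{cases}4&n\equiv4\pmod 8\\2&n\equiv0\pmod8\\1&\text{otherwise.}\end{cases}
$$

The map $BSU_n\to X$ has fibre $B(\mathbb Z/n)$. Hence $H^*(X;\mathbb Q)\cong\mathbb Q[c_2,\dots,c_n]$, and $H^*$ has no $p$-torsion when $p\nmid n$. To find the groups $H^k$ it therefore suffices to find their torsion at primes dividing $n$.

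The following three theorems are due to Fan, Zha, Zhang and Zhong [FZZZ].

**Theorem A.** *For every $n\ge2$,*
$$T^{12}\cong\mathbb Z/\epsilon_2\oplus\mathbb Z/\epsilon_5,\qquad T^{13}\cong T^{14}\cong\mathbb Z/\epsilon_2 .$$

Regard $A=H^*(BU_n;\mathbb Z)=\mathbb Z[c_1,\dots,c_n]$ as the ring of symmetric polynomials in $v_1,\dots,v_n$. Write $A_w$ for the part of *weight* $w$, that is, of cohomological degree $2w$. Translation defines a ring homomorphism $\tau:A\to A[t]$ and operators $D_j$:

$$
\tau f=f(v_1+t,\dots,v_n+t)=\sum_j D_j(f)\,t^j,\qquad D_jc_k=\binom{n-k+j}{j}c_{k-j}. \tag{1}
$$

The operator $D=D_1$ is a derivation. The subring $K=\{f:\tau f=f\}=\ker D$ is the ring of Weyl invariants of $PU_n$.

For $2\le i\le n$, choose $e_i\in K_i$ that generates the infinite cyclic group obtained from $K_i$ by factoring out the products of earlier $e_j$ and then the torsion. Put $e_i=0$ for $i>n$.

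**Theorem B.** *The group $K_6/\langle e_2^3,e_3^2,e_2e_4,e_6\rangle$ is cyclic of order $\lambda^3$.*

**Theorem C.** *For $n\ge5$, the ring $H^*$ is isomorphic in degrees $\le13$ to*
$$\mathbb Z[e_2,\dots,e_{\min(6,n)},\alpha,x,y_2,y_3,y_5]/I .$$
*Here $e_i,\alpha,x,y_2,y_3,y_5$ have degrees $2i,12,3,10,8,12$. For suitable integers $b,b'$, the ideal $I$ is generated by*
$$nx,\quad \epsilon_2x^2,\quad \epsilon_py_p\ (p=2,3,5),\quad \delta e_2x,\quad(\delta-1)(y_2-e_2x^2),$$
$$e_3x,\quad \mu e_4x,\quad e_5x,\quad e_2y_3,\quad \lambda^3\alpha-e_3^2-b\,e_2e_4-b'e_2^3 .$$

In [FZZZ] the classes $x,y_2,y_3,y_5$ are called $x_1,y_{2,1},y_{3,0},y_{5,0}$, and the coefficient of $e_3^2$ is an unspecified integer.

### Previous work

For general $n$, the cohomology was computed through degree 5 by Antieau and Williams [AW], through degree 10 by Gu [G], and through degree 11 by Fan [F1]. Odd torsion in larger ranges is computed in [GZZZ, ZZZ, ZZ, F1]. There are results in all degrees for special $n$:

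- mod 2 for $n\equiv2\pmod4$ [KM, T];
- integrally for $n$ an odd prime [V];
- mod 2 and integrally for $n=4$ [T, F2].

The only proof of Theorem A for general $n$ that I know is the one in [FZZZ]. It compares three integral Serre spectral sequences over $K(\mathbb Z,3)$, reduces an $11\times7$ matrix depending on $n$, and determines differentials $d_7$ and $d_9$. It relies on Gu's formulas for higher differentials, the Crowley–Gu theorem [CG], Fan's calculation of $H^*(BPU_4;\mathbb Z)$, and [GZZZ, ZZZ, ZZ] at odd primes.

### What is new

The contribution of this paper is the proofs. Our proof of Theorem A, in §§2–3, uses none of the ingredients just listed.

Fix a prime $p\mid n$. Let $m_k$ be the number of cyclic summands of the $p$-primary part of $T^k$, and let $h_k=\dim H^k(X;\mathbb F_p)$. Since $H^k$ is finite for odd $k$, the universal coefficient theorem gives

$$h_k=m_k+m_{k+1}\qquad(k\text{ odd}).\tag{2}$$

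We bound the left side from above using a small explicit complex. We then exhibit enough torsion classes to attain the bound. This treats all primes, and degrees 13 and 14 are settled together by the single number $h_{13}$.

In §4 we prove Theorem B by computing $e_3^2$ modulo $e_2$. This replaces the explicit weight-six invariants and the separate arguments for cyclicity and order in [FZZZ]. In §5 we deduce Theorem C, including the relations in degrees $\le11$ that [FZZZ] quotes from [F1].

The tools are classical. Toda [T] used the spectral sequence of §2 for $p=2$ and special $n$. The subgroup $(\mathbb Z/p)^2$ of §3 is a standard device, used for example in [V]. The adjustment of generators in §5 follows [FZZZ].

## 2. The upper bound

**Proposition 1.** *If $p\mid n$, then $h_k$ is at most the following number.*

| $k$ | 1 | 3 | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|---|---|
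| $p=2$ | 0 | 1 | 1 | $\delta-1$ | 2 | 2 | 2 |
| $p=3$ | 0 | 1 | 0 | 1 | 0 | 1 | 0 |
| $p=5$ | 0 | 1 | 0 | 0 | 0 | 1 | 0 |
| $p\ge7$ | 0 | 1 | 0 | 0 | 0 | 0 | 0 |

Throughout this section we work in $\bar A=A/p$. There $\tau c_1=c_1$ and $Dc_k=(1-k)c_{k-1}$.

### 2.1. A complex

For a connected topological group $G$ acting on a space $Y$, both with homology of finite type, there is the bar spectral sequence ([RS], [M, §7.4])
$$\operatorname{Ext}_{H_*(G;\mathbb F_p)}\big(\mathbb F_p,H^*(Y;\mathbb F_p)\big)\Longrightarrow H^*(EG\times_GY;\mathbb F_p).$$
Apply it to the principal $BS^1$-bundle $BU_n\to X$. The action comes from multiplication $S^1\times U_n\to U_n$, so it induces $\tau$ in cohomology. Thus $\gamma_j$ in the divided power algebra
$$H_*(BS^1;\mathbb F_p)=\bigotimes_{q=1,p,p^2,\dots}\mathbb F_p[\gamma_q]/(\gamma_q^p)$$
acts on $\bar A$ as $D_j$.

Over each tensor factor, $\mathbb F_p$ has a periodic resolution whose maps alternate between $\gamma_q$ and $\gamma_q^{p-1}$. Tensoring these resolutions shows that the Ext groups are the cohomology of the following complex $C$.

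As an $\bar A$-module, $C$ is free on the monomials in symbols $\xi_q$ of degree $2q+1$ and $\eta_q$ of degree $2pq+2$, with each $\xi_q$ occurring at most once. The differential is $d=\sum_q\pm\partial_q$. For $f\in\bar A$ and a monomial $\omega$ not containing $\xi_q$,
$$\partial_q(f\omega)=D_q(f)\,\xi_q\omega,\qquad \partial_q(f\xi_q\omega)=D_q^{p-1}(f)\,\eta_q\omega .$$
For $p=2$ we write $\eta_q=\xi_q^2$. Then $C=\bar A[\xi_1,\xi_2,\xi_4,\dots]$ and $d=\sum_q\xi_qD_q$.

View $C$ as a double complex, with $\partial_1$ in one direction and the remaining terms in the other. Let $L=H(C,\partial_1)$, with the differential induced by $d$. Passing to a later page of a spectral sequence cannot increase dimension, so

$$h_k\le\dim H^k(C)\le\dim H^k(L).\tag{3}$$

In $L$, a monomial containing neither $\xi_1$ nor $\eta_1$ has coefficients in $\ker D\subset\bar A$. Every other monomial has coefficients in one of the groups

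$$\ker D^{p-1}/\operatorname{im}D,\qquad \ker D/\operatorname{im}D^{p-1}.\tag{4}$$

**Lemma 2.** *In weights $\le5$, each group (4) has basis $1$ if $p$ is odd, and basis $1,c_2^2$ if $p=2$.*

*Proof.* For $p=2$, the complex $(\bar A,D)$ is the tensor product of the complexes $\mathbb F_2[c_{2i-1},c_{2i}]$ with $Dc_{2i}=c_{2i-1}$. Such a factor has homology $\mathbb F_2[c_{2i}^2]$. Apply the Künneth theorem.

For odd $p$, consider modules over the Hopf algebra $\mathbb F_p[D]/(D^p)$. The span $V$ of $c_1,\dots,c_n$ is free on $c_p,c_{2p},\dots,c_n$, and $\bar A=\bigoplus_k S^kV$.

If $p\nmid k$, then $S^kV$ is free. Indeed, by Euler's identity the map $f\mapsto k^{-1}\sum_i c_i\otimes\partial f/\partial c_i$ makes it a direct summand of the free module $V\otimes S^{k-1}V$.

If $p\mid k$ and $k>0$, then the submodule $c_1S^{k-1}V\cong S^{k-1}V$ is free. It contains every element of $S^kV$ of weight less than $2k$, and $2k\ge6$.

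So all elements of weights $1,\dots,5$ lie in a free submodule, and for a free module the groups (4) vanish. Finally, $1$ is not in the image of $D$. ∎

**Lemma 3.** *Suppose that $p$ is odd or $4\mid n$. For each power $q>1$ of $p$, there is $f_q\in\bar A_{q+1}$ with $\tau f_q=f_q+c_1t^q$. Hence $c_1^j\xi_q=d(c_1^{j-1}f_q)$ is a boundary in $L$ for every $j\ge1$.*

*Proof.* The hypothesis gives $p\mid\binom n2$, so $\tau c_2=c_2-c_1t$. The power sum $s=\sum_i v_i^{q+1}$ satisfies
$$\tau s=\sum_i(v_i+t)(v_i^q+t^q)=s+c_1^qt+c_1t^q .$$
Take $f_q=s+c_1^{q-1}c_2$. ∎

### 2.2. Proof of Proposition 1 for odd $p$

The only monomials that can have odd degree $\le13$ are $\xi_1$, $\xi_p$ and $\xi_1\eta_1$. Their degrees are $3$, $2p+1$ and $2p+5$.

By Lemma 2, in this range $\xi_1$ and $\xi_1\eta_1$ have only constant coefficients in $L$. A coefficient of $\xi_p$ lies in $\ker D$ and has weight $j\le3$. It is a multiple of $c_1^j$, because
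$$Dc_2=-c_1,\qquad D(c_1c_2)=-c_1^2,\qquad Dc_3=-2c_2 .$$
By Lemma 3, $c_1^j\xi_p$ is a boundary for $j\ge1$. Only $\xi_1$, $\xi_p$ and $\xi_1\eta_1$ remain, and (3) gives the last three rows of the table. ∎

### 2.3. Proof of Proposition 1 for $p=2$

In weights $\le4$, the kernel of $D$ has basis $1,c_1,c_1^2,c_1^3,c_3,c_1^4,c_1c_3,c_2^2$. The symbols $\xi_1,\xi_2,\xi_4$ have degrees $3,5,9$. By Lemma 2, $L$ has the following basis in odd degrees $\le13$. For $n=2$, omit the terms containing $c_3$.

| degree | basis |
|---|---|
| 3 | $\xi_1$ |
| 5 | $\xi_2$ |
| 7 | $c_1\xi_2$ |
| 9 | $c_1^2\xi_2,\ \ \xi_4,\ \ \xi_1^3$ |
| 11 | $c_1^3\xi_2,\ \ c_3\xi_2,\ \ c_1\xi_4,\ \ c_2^2\xi_1,\ \ \xi_1^2\xi_2$ |
| 13 | $c_1^4\xi_2,\ \ c_1c_3\xi_2,\ \ c_1^2\xi_4,\ \ c_2^2\xi_2,\ \ \xi_1\xi_2^2$ |

Note that $d$ commutes with multiplication by $c_1$ and by each $\xi_q$.

**Case $4\mid n$.** Lemma 3 gives $1,1,2,2$ independent boundaries in degrees $7,9,11,13$. By (1), $dc_3=c_1\xi_2$, so $c_3\xi_2$ and $c_1c_3\xi_2$ are not cycles. In degrees $7,9,11,13$ the cohomology therefore has dimension at most $0,2,2,2$.

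**Case $n\equiv2\pmod4$.** Now $\tau c_2=c_2+c_1t+t^2$, and (1) gives
$$d(c_2^2)=c_1^2\xi_2+\xi_4,\qquad dc_5=c_3\xi_2+\tbinom{n-1}4c_1\xi_4 .$$
Multiplying by powers of $c_1$ gives $1,2,2$ independent boundaries in degrees $9,11,13$. Also, in $L$,
$$d(c_2^2\xi_1)=\xi_1\xi_4\ne0,\qquad d(c_2^2\xi_2)=c_1^2\xi_2^2+\xi_2\xi_4\ne0 .$$
In degrees $7,9,11,13$ the cohomology therefore has dimension at most $1,2,2,2$. For $n=2$, degrees 11 and 13 each lose one basis element and one boundary, so the bounds are the same. ∎

## 3. The matching classes, and the proof of Theorem A

In the fibration $BS^1\to BU_n\to X$, let $x\in H^3$ be the transgression of $t$. Since $c_1$ restricts to $nt$, the group $H^3$ is cyclic of order $n$, generated by $x$.

Write a bar for reduction mod $p$, and $\beta$ for the integral Bockstein. Define
$$y_2=\beta Sq^4Sq^2\bar x\in H^{10},\qquad y_p=\beta P^1\bar x\in H^{2p+2}\quad(p\text{ odd}).$$
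Then $py_p=0$, and $2x^2=0$ by graded commutativity. For the rest of this section, $p\mid n$ and integral cohomology is localized at $p$.

The cyclic shift matrix and $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta=e^{2\pi i/p}$, commute in $U_p$ up to a nontrivial scalar. Repeated $n/p$ times along the diagonal, they generate a subgroup $\Pi\cong(\mathbb Z/p)^2$ of $PU_n$.

**Lemma 4.** *For odd $p$, the classes $x,y_p,xy_p$ have nonzero image in $H^*(B\Pi;\mathbb F_p)$. For $p=2$, every monomial in $x$ and $y_2$ has nonzero image there.*

*Proof.* The restriction of $x$ to $H^3(B\Pi;\mathbb Z)=H^2(\Pi;S^1)$ classifies the preimage of $\Pi$ in $U_n$ as a central extension. That preimage is nonabelian, so the restriction is nonzero.

Let $a,b$ be a basis of $H^1(B\Pi;\mathbb F_p)$, with mod $p$ Bocksteins $a',b'$. The group $H^3(B\Pi;\mathbb Z)\cong\mathbb Z/p$ is generated by $\beta(ab)$. So, up to a unit, $\bar x$ restricts to $a'b-ab'\neq0$.

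For odd $p$, it follows that $\bar y_p$ restricts to a unit multiple of $(a')^pb'-a'(b')^p$. This is not a zero divisor in $\Lambda(a,b)\otimes\mathbb F_p[a',b']$.

For $p=2$, the ring $\mathbb F_2[a,b]$ is a domain. Since $Sq^1Sq^2\bar x=\bar x^2$, the class $Sq^2\bar x$ restricts nontrivially. So does $\bar y_2=(Sq^2\bar x)^2$. ∎

**Lemma 5.** *Let $p=2$. There is $e\in H^8$ such that $ex$ and $ex^2$ are nonzero mod 2. If $\delta=2$, one can take $e=g^2$, where $g\in H^4$ has nonzero image in $H^*(B\Pi;\mathbb F_2)$.*

*Proof.* **Case $\delta=2$.** Here $2x=0$, so $x=\beta u$ for some $u\in H^2(X;\mathbb F_2)$, and $u$ is nonzero on $B\Pi$. Since $h_5\le1$ and $x^2\ne0$, formula (2) gives $H^5=0$. So $u^2$ is the reduction of a class $g\in H^4$. The claims follow because $H^*(B\Pi;\mathbb F_2)$ is a domain.

**Case $4\mid n$.** Since $h_9\le2$ and both $x^3$ and $y_2$ are nonzero mod 2, formula (2) gives $H^9=\{0,x^3\}$. We have $\beta(\bar x\,Sq^2\bar x)=x^3$, because this class reduces to $\bar x^3\neq0$. Let $w_8$ be the eighth Stiefel–Whitney class of the adjoint representation. One of $w_8$ and $w_8+\bar x\,Sq^2\bar x$ is then killed by $\beta$, so it is the reduction of a class $e\in H^8$.

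Consider the circle $S=\{\operatorname{diag}(s,s,1,\dots,1)\}\subset PU_n$, and write $H^*(BS;\mathbb F_2)=\mathbb F_2[z]$. On $S$, the adjoint representation is a trivial representation plus $2(n-2)$ copies of the standard complex line. Its total Stiefel–Whitney class is
$$(1+z)^{2(n-2)}=(1+z^4)^{(n-2)/2}.$$
Since $(n-2)/2$ is odd and $x$ vanishes on $BS$, the class $\bar e$ restricts to $z^4$.

The circle $S$ commutes with $\Pi$, which gives a homomorphism $\Pi\times S\to PU_n$. Both $\bar e$ and $\bar x$ are nonzero in the domain $H^*(B\Pi\times BS;\mathbb F_2)$. Hence so are $\bar e\bar x$ and $\bar e\bar x^2$. ∎

**Proof of Theorem A.** By Lemmas 4 and 5, the following torsion classes are nonzero mod $p$.

| degree | 3 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p=2$ | $x$ | $x^2$ | $gx$ if $\delta=2$ | | $x^3$ | $y_2$ | $ex$ | $x^4$ | $xy_2$ | $ex^2$ |
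| $p=3$ | $x$ | | | $y_3$ | | | $xy_3$ | | | |
| $p=5$ | $x$ | | | | | | | $y_5$ | | |
| $p\ge7$ | $x$ | | | | | | | | | |

For each odd $k\le13$, the number of entries in degrees $k$ and $k+1$ equals the bound for $h_k$ in Proposition 1. By (2), for $j\le14$ we have $m_j=1$ where there is an entry and $m_j=0$ elsewhere.

Each entry is not divisible by $p$, so it generates the $p$-primary torsion in its degree. The entries $x^4$, $xy_2$ and $ex^2$ are killed by 2, and $y_5$ is killed by 5. This proves Theorem A. ∎

## 4. Proof of Theorem B

The group $A/K$ is torsion-free. Over $\mathbb Z[1/n]$, the ring $K$ is polynomial on the classes
$$c_k'=c_k(v_1-c_1/n,\dots,v_n-c_1/n),\qquad 2\le k\le n .$$
In particular, $\operatorname{rank}K_w=\operatorname{rank}A_w-\operatorname{rank}A_{w-1}$.

For $n=2$ we have $K=\mathbb Z[e_2]$ and $\lambda=1$, so assume $n\ge3$. Each of $e_2,e_3$ has coprime coefficients. By Gauss's lemma, so do $e_2^2$ and $e_2e_3$. Hence $K_4=\langle e_2^2,e_4\rangle$ and $K_5=\langle e_2e_3,e_5\rangle$.

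Put
$$M=K_6/e_2K_4,\qquad B=A_6/e_2A_4 .$$
The group $B$ is free, again by Gauss's lemma. The group $M$ embeds in $B$, since $e_2f\in K$ implies $f\in K$. The class of $e_3^2$ in $M$ is nonzero, as one sees over $\mathbb Q$. Write
$$e_3^2=N\alpha\quad\text{in }M,$$
with $N>0$ and $\alpha$ indivisible. Then $\alpha$, together with $e_6$ if $n\ge6$, is a basis of $M$. So the group in Theorem B is $\mathbb Z/N$, and we must show that $N=\lambda^3$.

If $p\nmid n$, then $e_2,e_3$ are $p$-locally unit multiples of $c_2',c_3'$, so $p\nmid N$. From now on let $p\mid n$.

**Lemma 6.** *The map $M/p\to B/p$ is injective.*

*Proof.* We first show that every $\tau$-invariant element of $\bar A_4$ lies in $K_4/p$. This subspace has dimension $r=\dim\bar A_4-\dim\bar A_3$. Mod $p$ we have
$$D(c_1^2c_2)=-c_1^3,\qquad D(c_1c_3)=-2c_1c_2,\qquad Dc_4=-3c_3 .$$
So the kernel of $D$ on $\bar A_4$ has dimension $r$ if $p\ge5$, and at most $r+1$ if $p=2,3$. For $p=2$ it contains the non-invariant element $c_2^2$. For $p=3$ it contains the non-invariant element $f_3$ of Lemma 3. In every case the invariants have dimension at most $r$, as required.

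Now suppose that $f\in K_6$ and $f\equiv e_2f'\pmod p$ with $f'\in A_4$. Since $\bar A[t]$ is a domain, $f'$ is invariant mod $p$. We may therefore take $f'\in K_4$. Then $f-e_2f'\in K\cap pA=pK$. ∎

By Lemma 6, the valuation $\nu_p(N)$ is the exponent of the largest power of $p$ dividing $e_3^2$ in $B$. We now compute that exponent.

By (1), $D$ kills the polynomials
$$2nc_2-(n-1)c_1^2\qquad\text{and}\qquad P=3n^2c_3-3n(n-2)c_1c_2+(n-1)(n-2)c_1^3 .$$
Dividing each by the gcd of its coefficients gives $\pm e_2$ and $\pm e_3$. Over $\mathbb Z_{(p)}$, reduction modulo $e_2$ is thus the substitution $c_1^2=\frac{2n}{n-1}c_2$, and the monomials not divisible by $c_1^2$ form a basis of the quotient. The substitution gives $P=n\big(3nc_3-(n-2)c_1c_2\big)$. Squaring,
$$P^2=n^3R,\qquad R=9n\,c_3^2-6(n-2)\,c_1c_2c_3+\frac{2(n-2)^2}{n-1}\,c_2^3 .$$

Let $\nu_p(P)$ and $\nu_p(R)$ be the least valuations of a coefficient of $P\in A_3$ and of $R$. Then $\nu_p(N)=3\nu_p(n)+\nu_p(R)-2\nu_p(P)$, and we read off:

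| case | $\nu_p(R)$ | $\nu_p(P)$ | $\nu_p(N)$ |
|---|---|---|---|
| $p$ odd | 0 | 0 | $3\nu_p(n)$ |
| $p=2$, $4\mid n$ | 2 | 1 | $3\nu_2(n)$ |
| $p=2$, $n\equiv2\pmod 4$ | 1 | 2 | 0 |

Hence $N=\lambda^3$. ∎

Lift $\alpha$ to $K_6$. The proof shows that the nonzero elements among $e_2^3,e_2e_4,\alpha,e_6$ form a basis of $K_6$, and that

$$\lambda^3\alpha=e_3^2+b\,e_2e_4+b'e_2^3\qquad\text{for some }b,b'\in\mathbb Z. \tag{5}$$

## 5. Proof of Theorem C

In this section only, we use two published facts. Both are also inputs to [FZZZ], the first in the stronger form of [CG].

**(G1)** [G, Theorem 1.3] In degrees $\le12$, the image of $H^*\to A$ is $K$.

**(G2)** [G, Corollaries 2.15 and 3.4] Localized at 2, the ring $H^*(K(\mathbb Z,3))$ is $\mathbb Z_{(2)}[x,y_2]/(2x^2,2y_2)$ through degree 14. In the Serre spectral sequence of $BU_n\to X\to K(\mathbb Z,3)$, we have $d_3f=D(f)x$ for $f\in A$.

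The kernel of $H^*\to A$ is $T^*$, because $BSU_n\to X$ factors through $BU_n$. Using (G1), lift the $e_i$ with $i\le6$ to $H^*$, keeping their names.

If $\delta=2$, the class $g$ of Lemma 5 is 2-locally a unit multiple of $e_2$. So $e_2x$ and $e_2^2x$ have order 2 and generate the 2-primary torsion in degrees 7 and 11. Also $e_2x^2=y_2$, since both are nonzero elements of $T^{10}=\mathbb Z/2$.

If $\delta=1$, then $H^7=0$ and so $e_2x=0$. One order remains undetermined by §3. It was first found by Fan [F1].

**Lemma 7.** *If $4\mid n$, then $H^{11}_{(2)}$ is cyclic of order $\mu$, generated by $e_4x$.*

*Proof.* Localize at 2. The generator $ex$ is a multiple of $e_4x$, since $H^8=\langle e_2^2,e_4\rangle$ and $e_2x=0$.

In total degree 11, the spectral sequence of (G2) consists of $A_4x$ and $c_1x^3=d_3(c_2x^2)$. So the order of $e_4x$ is the order of $e_4$ in $Q=A_4/DA_5$. Applying $D$ to the monomials of weight 5 gives the defining relators of $Q$:

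$$
\begin{gathered}
(n-4)c_4,\qquad nc_4+(n-3)c_1c_3,\qquad (n-1)c_1c_3+(n-2)c_2^2,\\
2nc_1c_3+(n-2)c_1^2c_2,\qquad nc_2^2+2(n-1)c_1^2c_2,\\
3nc_1^2c_2+(n-1)c_1^4,\qquad 5nc_1^4 .
\end{gathered}
$$

The second and third say that $nc_4$ and $c_1c_3$ are unit multiples of $2c_2^2$. The fourth and fifth then amount to $nc_2^2=2c_1^2c_2=0$, and the last two to $c_1^4=0$. The relations left on $c_4$ and $c_2^2$ are:

- $4c_4=2c_2^2=0$, if $8\mid n$;
- $4c_2^2=0$ and $4c_4=2c_2^2$, if $n\equiv4\pmod8$.

In both cases $c_2^2$ has order $\mu$.

Write $e_4=a_1c_4+a_2c_1c_3+a_3c_2^2+a_4c_1^2c_2+a_5c_1^4$. The equation $De_4=0$ reads
$$(n-3)a_1+na_2=0,\qquad \tfrac{n-2}2a_2+(n-1)a_3+na_4=0,\qquad (n-1)a_4+4na_5=0 .$$
So $n\mid a_1$, $a_4$ is even, and $a_2\equiv a_3\pmod2$. Since $e_4$ and $e_2^2\equiv c_1^4$ are independent mod 2, $a_3$ is odd. Hence $e_4$ is an odd multiple of $c_2^2$ in $Q$. ∎

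**Choice of generators.** By §3, $H^9=\langle x^3\rangle$ and $H^{13}=\langle xy_2\rangle$, and the odd torsion of $H^{11}$ is $\langle xy_3\rangle$. Add multiples of $x^2,y_3,y_2$ to $e_3,e_4,e_5$ respectively, so that $e_3x=e_5x=0$ and $e_4x$ is 2-primary. If $\delta=2$, add $e_2^2$ to $e_4$ if necessary, so that $e_4x=0$.

Through degree 13, $T^*$ is now the direct sum of the following cyclic groups.

| generators | order of each |
|---|---|
| $x$ | $n$ |
| $x^2,\ x^3,\ x^4,\ y_2,\ xy_2$ | $\epsilon_2$ |
| $e_2x,\ e_2^2x$ | $\delta$ |
| $e_4x$ | $\mu$ |
| $y_3,\ xy_3$ | $\epsilon_3$ |
| $y_5$ | $\epsilon_5$ |

In particular $e_2y_3=0$, since $H^{12}$ has no 3-torsion.

Take relation (5) for these $e_i$, and lift $\alpha$ to $H^{12}$. The class
$$\rho=\lambda^3\alpha-e_3^2-b\,e_2e_4-b'e_2^3$$
is torsion, say $\rho=ix^4+jy_5$. Since $\delta\lambda x=\delta e_2x=e_3x=0$, we have $\delta x\rho=0$. By Lemma 4, $xy_5\ne0$ when $5\mid n$, and $x^5\ne0$ when $n$ is even. So $jy_5=0$, and also $ix^4=0$ unless $\delta=2$. If $\delta=2$, then $\lambda$ is odd, and we replace $\alpha$ by $\alpha+ix^4$. In every case we obtain $\rho=0$.

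**There are no further relations.** All generators of $I$ now vanish in $H^*$. So there is a homomorphism $\mathcal R\to H^*$ from the ring $\mathcal R$ presented in Theorem C. Let $J\subset\mathcal R$ be the ideal $(x,y_2,y_3,y_5)$. By (G1) and the bases found in §4, the map $\mathcal R/J\to H^*/T^*$ is bijective through degree 13.

The monomials of $J$ of degree $\le13$ that are missing from the table are
$$e_3x,\quad e_2x^2,\quad e_3x^2,\quad e_2y_3,\quad e_5x,\quad e_2e_3x,\quad e_2x^3 .$$
In $\mathcal R$, each of these is zero or equals a tabulated generator, and each tabulated generator is killed by its tabulated order. So $J\to T^*$ is also bijective through degree 13. Theorem C follows. ∎
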